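\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\hfill\rule{5pt}{5pt}\medskip}
\newcommand{\lda}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\tq}{\widetilde{q}}
\newcommand{\tp}{\widetilde{p}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tth}{\widetilde{\vartheta}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cO}{{\cal O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\title{\sffamily A short proof of Liouville integrability for the\\ nonlinear Schr\"odinger equation with a defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
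\maketitle

\begin{abstract}
Caudrelier and Kundu showed that a frozen B\"acklund defect in the nonlinear Schr\"odinger (NLS) equation is a canonical transformation for the equal-space Poisson bracket, and that the model with this defect is Liouville integrable. We derive their result from one elementary identity, which describes how the canonical one-form changes under a gauge transformation. Applied to an infinitesimal transformation, the identity is the classical $r$-matrix relation. Applied to the defect matrix, it reduces canonicity to the fact that the Kirillov--Kostant form is closed. No generating functional has to be known or verified. The proof covers both signs of the nonlinearity and defect matrices of any degree, and the defect Lagrangian comes out as a by-product.
\end{abstract}

\section{Introduction}

A point defect breaks translation invariance, and one would expect it to destroy the conservation laws of an integrable field theory. Bowcock, Corrigan and Zambon \cite{BCZ} found a class of exceptions, in which the fields on the two sides are related by a B\"acklund transformation imposed at one point. The NLS case was treated in \cite{CZ,Z}, and all its conserved quantities were obtained in \cite{VC} from a defect matrix $L$. The Hamiltonian description is more delicate, because $L$ involves fields at coinciding points. One solution is to give $L$ a Poisson algebra of its own \cite{AD}.

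Caudrelier and Kundu \cite{CK} took $x$ as the evolution variable instead. Their main result is that the defect is canonical for the corresponding equal-space bracket, that the time monodromy matrix of the system with defect obeys the classical $r$-matrix relation, and that the conserved quantities are in involution. As in their paper, this is what we mean by Liouville integrability.

Their argument rests on separate calculations. The $r$-matrix relation is checked by expanding both sides in tensor products. For canonicity, they observe that the defect preserves the conserved quantities. This is not sufficient by itself, as the map $(I,\theta)\mapsto(I,2\theta)$ of the plane shows. The decisive step is therefore their explicit check, in which the defect Lagrangian of \cite{Z} is taken as a generating functional and its variational derivatives are compared with the defect conditions. That functional contains a square root and a logarithm. It applies to defect matrices of degree one, and only where neither the jump of the field nor the square root vanishes. Later treatments \cite{C15,XZ,X} use the same method. For finite-dimensional systems, Sklyanin \cite{Sk} has given proofs of the canonicity of B\"acklund transformations which start from the $r$-matrix algebra.

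Our purpose is to replace these calculations by one identity, Proposition \ref{key}. Both the $r$-matrix relation and the canonicity of the standard defect follow from it in a few lines, and the latter proof never uses the explicit defect conditions. The only outside fact needed is that the Kirillov--Kostant form is closed. For the standard defect this is automatic, since the orbit is a surface.

The ingredients are known. The Lax matrices of the NLS hierarchy lie on coadjoint orbits of a loop group \cite{FNR}. Avan and Caudrelier \cite{AC} traced the equal-space $r$-matrix to this fact, and Caudrelier and Stoppato \cite{CS} expressed the symplectic form through a dressing series. Formula \eqref{oneform} below is an elementary version of their expression. The handling of the monodromy and of the local charges in Corollary \ref{cor} is standard \cite{FT}. What we have not found in the literature is the use of this one-form to prove that the defect is canonical, together with the resulting formula \eqref{jump}.

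The paper is arranged as follows. Section \ref{bulk} proves the identity and deduces the $r$-matrix structure in the bulk. Section \ref{defect} states and proves the theorem for the model with a defect, and then recovers the defect Lagrangian. Section \ref{end} contains some final comments.

\section{Equal-space structure of the NLS equation}\label{bulk}

\subsection{Hamiltonian form of the space evolution}

Put $p=q_x$. The NLS equation $iq_t+q_{xx}=2\eps|q|^2q$, with $\eps=\pm1$, is the zero curvature condition $V_x=U_t+[U,V]$ for
\begin{equation}\label{lax}
U=\begin{pmatrix}-i\lda&q\\ \eps q^*&i\lda\end{pmatrix},\qquad
V=\begin{pmatrix}-2i\lda^2-i\eps qq^*&2\lda q+ip\\ \eps(2\lda q^*-ip^*)&2i\lda^2+i\eps qq^*\end{pmatrix}.
\end{equation}
Following \cite{CK}, we take the fields to be periodic in time with period $\tau$. At fixed $x$, the coordinates are $(\phi_1,\phi_2)=(q,q^*)$ and their momenta are $(\Pi^1,\Pi^2)=(-p^*,-p)$. The equal-space bracket is $\{\phi_j(t),\Pi^k(t')\}_T=\delta_j^k\,\delta(t-t')$, all other brackets being zero. Its canonical one-form and symplectic form are
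\begin{equation}
\vartheta=\Pi^j\delta\phi_j=-p^*\delta q-p\,\delta q^*,\qquad \omega=\int_0^\tau\delta\vartheta\,dt\,,
\end{equation}
where $\delta$ is the exterior derivative on the space of fields. The NLS equation is Hamilton's equation in $x$ for
\begin{equation}
H_T=\int_0^\tau\big(iqq^*_t-|p|^2+\eps|q|^4\big)\,dt\,.
\end{equation}
In particular, the bulk evolution preserves $\omega$.

\subsection{Gauge transformations and the canonical one-form}

This subsection is purely algebraic. By a \emph{Lax matrix} we mean a matrix $V$ as in \eqref{lax}, with $q,q^*,p,p^*$ treated as four independent complex numbers. Let $A=-2i\sigma_3$ be its leading coefficient, and let $G$ be the group of formal $2\times2$ matrix series $1+O(\lda^{-1})$. For a Laurent series $F$ in $\lda^{-1}$, we write $F_+$ for its polynomial part, $\res F$ for its coefficient of $\lda^{-1}$, and
\[
\langle F\rangle=2\eps\res\tr F\,.
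\]

\begin{proposition}\label{key}
Let $V$ be a Lax matrix and $\ell\in G$. Then $\tV=(\ell V\ell^{-1})_+$ is a Lax matrix and, for arbitrary variations of $V$ and $\ell$,
\begin{equation}\label{main}
\tth-\vartheta=\langle V\ell^{-1}\delta\ell\rangle-\delta f\,,
\end{equation}
where $f$ is a polynomial in the coefficients of $V$ and $\ell$.
\end{proposition}

\prf
Each $g\in G$ factorises uniquely as $g=(1+Y)e^D$, with $Y=\sum_{n\ge1}Y_n\lda^{-n}$ off-diagonal and $D=O(\lda^{-1})$ diagonal. Name the entries of $Y_1$ and $Y_2$ by
\begin{equation}\label{Y}
Y_1=\frac i2\begin{pmatrix}0&-q\\ \eps q^*&0\end{pmatrix},\qquad
Y_2=\frac14\begin{pmatrix}0&p\\ \eps p^*&0\end{pmatrix}.
\end{equation}
Since $A$ commutes with $D$ and anticommutes with $Y$,
\[
(\lda^2gAg^{-1})_+=\big(\lda^2(1+Y)(1-Y)^{-1}A\big)_+=(\lda^2+2\lda Y_1+2Y_2+2Y_1^2)A\,,
\]
and this is the matrix $V$ of \eqref{lax}. In $\tr(Ag^{-1}\delta g)$ the terms odd in $Y$ vanish and the quartic ones are $O(\lda^{-4})$. Hence
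\begin{equation}\label{oneform}
\langle\lda^2Ag^{-1}\delta g\rangle
=\delta\langle\lda^2AD\rangle-2\eps\tr A(Y_1\delta Y_2+Y_2\delta Y_1)
=\vartheta+\delta\varphi(g)\,,
\end{equation}
where $\varphi(g)=\langle\lda^2AD\rangle+\frac12(qp^*+q^*p)$.

Given $V$, take $g=1+Y_1\lda^{-1}+Y_2\lda^{-2}$, and then replace $g$ by $\ell g$. Because $\lda^2gAg^{-1}=V+O(\lda^{-1})$, the Lax matrix attached to $\ell g$ is $\tV$. Because $\ell^{-1}\delta\ell=O(\lda^{-1})$, the left side of \eqref{oneform} increases by
\[
\langle\lda^2gAg^{-1}\,\ell^{-1}\delta\ell\rangle=\langle V\ell^{-1}\delta\ell\rangle\,.
\]
This proves \eqref{main} with $f=\varphi(\ell g)-\varphi(g)$.
\finprf

\subsection{Classical $r$-matrix and conserved quantities}

Let $P$ be the permutation of $\mathbb C^2\otimes\mathbb C^2$ and let $r(\lda)=-\eps P/(2\lda)$. As usual, $V_1=V\otimes1$ and $V_2=1\otimes V$.

\begin{proposition}\label{rmat}
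We have
\begin{equation}\label{linear}
\{V_1(t,\lda),V_2(t',\mu)\}_T=-\delta(t-t')\,[r(\lda-\mu),V_1(t,\lda)+V_2(t,\mu)]\,.
\end{equation}
\end{proposition}

\prf
Fix a matrix $C$ and a number $\mu$, and put $\xi=C/(\lda-\mu)$. Take $\ell=e^{s\xi}$ in \eqref{main}, letting $s$ vary too. Then $\tth-\vartheta=h\,\delta s-\delta f$, with $h=\langle V\xi\rangle=2\eps\tr(CV(\mu))$. Apply $\delta$ and read off the coefficient of $\delta s$ at $s=0$. With a dot for $\partial_s$, it gives $\dot\phi_j\,\delta\Pi^j-\dot\Pi^j\delta\phi_j=\delta h$. These are Hamilton's equations for $h$, so for the canonical bracket on $\mathbb C^4$
\begin{equation}\label{contracted}
\{V(\lda),\,2\eps\tr(CV(\mu))\}=[\xi,V]_+=\frac{[C,V(\lda)-V(\mu)]}{\lda-\mu}\,.
\end{equation}
Apart from the factor $\delta(t-t')$, this is \eqref{linear} multiplied by $2\eps C_2$ and traced over the second space. Since $C$ is arbitrary, the two are equivalent.
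\finprf

Define the monodromy matrix by $M_t=VM$ and $M(0,\lda)=1$, and the transfer function by $\cT(\lda)=\tr M(\tau,\lda)$. To define the local charges, consider the equation
\begin{equation}\label{diag}
g_t=Vg-g\Lambda\,,\qquad g=1+Y\in G\,,
\end{equation}
with $Y$ off-diagonal and $\Lambda$ diagonal. Its diagonal part expresses $\Lambda$ through $Y$. Its off-diagonal part gives $[A,Y_n]$ in terms of $Y_1,\dots,Y_{n-1}$. So it has a unique solution, whose coefficients are differential polynomials in the fields. The entry $\Gamma=Y^{21}$ solves the Riccati equation $\Gamma_t=V^{21}-2V^{11}\Gamma-V^{12}\Gamma^2$, and the charges $K_n$ of \cite{CK} are defined by
\[
k(\lda)=\int_0^\tau\Lambda^{11}dt=\int_0^\tau(V^{11}+V^{12}\Gamma)\,dt=-2i\lda^2\tau+\eps\sum_{n\ge1}\frac{K_n}{(2i\lda)^n}\,.
\]
The first three coefficients of $\Gamma$ are $\frac{i}{2}\eps q^*$, $\frac14\eps p^*$ and $\frac18(\eps q_t^*-i|q|^2q^*)$. They give $K_2=iH_T$.

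\begin{corollary}\label{cor}
For $0\le t\le\tau$,
\begin{equation}\label{quadratic}
\{M_1(t,\lda),M_2(t,\mu)\}_T=-[r(\lda-\mu),M_1(t,\lda)M_2(t,\mu)]\,.
\end{equation}
Moreover $\{\cT(\lda),\cT(\mu)\}_T=0$ and $\{K_n,K_m\}_T=0$, and on solutions of NLS both $\cT$ and the $K_n$ are independent of $x$.
\end{corollary}

\prf
Call $B$ a Lax gradient of a functional $F$, on $[0,t]$ and at $\lda$, if
\[
\delta F=\int_0^t\tr\big(B\,\delta V(\lda)\big)dt'\qquad\text{and}\qquad B_{t'}=[V(\lda),B]\,.
\]
If $F'$ has a Lax gradient $B'$ at $\mu$, then \eqref{contracted} gives
\begin{equation}\label{boundary}
2\eps(\lda-\mu)\{F,F'\}_T=\int_0^t\tr\big(B\,[B',V(\lda)-V(\mu)]\big)dt'=\big[\tr BB'\big]_0^t\,.
\end{equation}
By variation of constants, $F=\tr(CM(t))$ has the Lax gradient $B(t')=M(t')CM(t)M(t')^{-1}$, whose end values are $CM(t)$ and $M(t)C$. For two such functionals, \eqref{boundary} is \eqref{quadratic} traced against $C\otimes C'$.

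Taking $C=1$ and $t=\tau$ shows that $\cT$ has a periodic Lax gradient. So has $k$. Indeed, \eqref{diag} gives $\delta\Lambda=g^{-1}\delta Vg+[\Lambda,\eta]-\eta_t$ with $\eta=g^{-1}\delta g$, so we may take $B=g\,\mathrm{diag}(1,0)\,g^{-1}$. For periodic gradients the right side of \eqref{boundary} is zero, and also
\[
\partial_xF=\int_0^\tau\tr B\big(U_t+[U,V]\big)dt=\big[\tr BU\big]_0^\tau=0\,.
\]
For $k$, these identities are read as formal series in $\lda^{-1}$ and $\mu^{-1}$, where $\lda-\mu$ is not a zero divisor.
\finprf

\section{NLS with a defect: canonicity and integrability}\label{defect}

\subsection{Frozen B\"acklund transformations and the main result}

Let $\tq$ solve NLS for $x<x_0$ and let $q$ solve it for $x>x_0$. They are joined at $x_0$ by the defect condition \cite{VC,CK}
\begin{equation}\label{dc}
L_t=\tV L-LV\,.
\end{equation}
Here $L(t,\lda)$ is $\tau$-periodic in $t$ and is a matrix polynomial in $\lda$ of degree $N\ge1$, with leading coefficient normalised to the identity. Since $V$ and $\tV$ are traceless, $\det L$ does not depend on $t$. Its coefficients are the parameters of the defect, and they are held fixed.

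The standard defect has $N=1$ and two real parameters $\alpha,\beta$. With $a=\tq-q$, it is
\begin{equation}\label{standard}
L=\lda+\frac12\begin{pmatrix}\alpha+i\Omega&-ia\\ i\eps a^*&\alpha-i\Omega\end{pmatrix},\qquad\Omega^2=\beta^2+\eps|a|^2\,,
\end{equation}
where $\Omega$ is real. We shall not use this explicit form in the proof of the theorem.

Condition \eqref{dc} is a relation between $(q,p)$ and $(\tq,\tp)$. We call a local diffeomorphism $(q,p)\mapsto(\tq,\tp)$ that solves it, with $L$ depending smoothly on $(q,p)$, a \emph{branch} of the defect. The monodromy matrix ${\cal M}$ of the whole system is $\tM$ for $x<x_0$ and $M$ for $x>x_0$. At $x_0$ either may be used.

\begin{theorem}\label{thm}
Let $\eps=\pm1$ and $N\ge1$.
\begin{enumerate}
\item[(i)] The defect is canonical: $\widetilde\omega=\omega$ on every smooth family of solutions of \eqref{dc} with fixed $\det L$. In particular, every branch preserves $\{~,~\}_T$.
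\item[(ii)] The matrix ${\cal M}$ satisfies \eqref{quadratic} for every $x$. At $x_0$ we have
\begin{equation}\label{MM}
\tM(t,\lda)=L(t,\lda)\,M(t,\lda)\,L(0,\lda)^{-1}
\end{equation}
whenever $\det L(\lda)\neq0$, and on any branch both $M$ and $\tM$ satisfy \eqref{quadratic} in either set of variables.
\item[(iii)] The transfer function $\tr{\cal M}(\tau,\lda)$ and the charges $K_n$, including $H_T$, have the same values at all $x$ on both sides of the defect, and they are in involution.
\end{enumerate}
\end{theorem}

The factor $L(0,\lda)^{-1}$ is not written in \cite{CK}. It is required by the normalisation $\tM(0,\lda)=1$.

\subsection{Liouville integrability: the defect is canonical}

We prove (i). By \eqref{dc}, $\tV-LVL^{-1}=L_tL^{-1}=O(\lda^{-1})$. Proposition \ref{key} therefore applies with $\ell=\lda^{-N}L$, and gives
\begin{equation}\label{step1}
\tth-\vartheta=\langle VL^{-1}\delta L\rangle-\delta f\,.
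\end{equation}

\paragraph{Computing the residue.}
Let first $N=1$, and write $L=\lda-X$. Divide $V$ by $L$, so that $V=QL+R$ with $Q$ polynomial and $R$ independent of $\lda$. Then \eqref{dc} becomes
\begin{equation}\label{division}
[R,X]-X_t=(\tV-LQ-R)\,L\,.
\end{equation}
The left side does not depend on $\lda$, so both sides vanish. Since $VL^{-1}=Q+R\lda^{-1}+O(\lda^{-2})$, we obtain
\begin{equation}\label{step2}
X_t=[R,X]\,,\qquad \res\tr(VL^{-1}\delta L)=-\tr(R\,\delta X)\,.
\end{equation}

For general $N$ the same two formulas hold, with $X$ the $2N\times2N$ block companion matrix of $L$ \cite{GLR}. To see this, introduce the block columns ${\bf e}=(1,\lda,\dots,\lda^{N-1})^T$ and ${\bf b}=(0,\dots,0,1)^T$. The matrix $X$ is defined by $(\lda-X){\bf e}={\bf b}L$, and $\det(\lda-X)=\det L$. Divide ${\bf e}V=QL+R\,{\bf e}$, with $R$ independent of $\lda$. Modulo polynomial left multiples of $L$ we have $\lda{\bf e}\equiv X{\bf e}$, and so
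\[
X_t\,{\bf e}=-{\bf b}L_t\equiv{\bf b}LV=(\lda-X){\bf e}V\equiv(\lda-X)R\,{\bf e}\equiv[R,X]\,{\bf e}\,.
\]
Uniqueness of the remainder gives the first formula. The second follows from $\delta L=-{\bf b}^T\delta X{\bf e}$, $\res({\bf e}VL^{-1})=R\,{\bf b}$ and ${\bf b}{\bf b}^T\delta X=\delta X$.

\paragraph{Integrating over a period.}
By \eqref{step2}, $X(t)$ stays in one conjugacy class $\cO$. If $\det L$ has simple zeros, it determines $\cO$. In general, $\cO$ is determined by the ranks of the powers of $X-\nu$ at the zeros $\nu$ of $\det L$. These ranks are locally constant on a dense open subset of the family, so by continuity we may assume that $\cO$ is fixed.

The class $\cO$ carries the Kirillov--Kostant two-form
\[
\kappa([\xi,X],[\eta,X])=\tr(X[\xi,\eta])=\tr(\xi\,[\eta,X])\,,
\]
which is closed \cite[Ch.~1]{K}. (For $N=1$ this holds simply because $\kappa$ is holomorphic and $\dim_{\mathbb C}\cO\le2$.) As $X_t=[R,X]$, we have $\tr(R\,\delta X)=\kappa(X_t,\delta X)$. Thus \eqref{step1} reads
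\begin{equation}\label{jump}
\vartheta-\tth=2\eps\,\kappa(X_t,\delta X)+\delta f\,.
\end{equation}
For two commuting variations $\delta_1$ and $\delta_2$, closedness of $\kappa$ says that
\[
\delta_1\,\kappa(X_t,\delta_2X)-\delta_2\,\kappa(X_t,\delta_1X)=\partial_t\,\kappa(\delta_1X,\delta_2X)\,.
\]
So $\delta\vartheta-\delta\tth$ is the time derivative of a periodic quantity, and $\widetilde\omega=\omega$. A diffeomorphism that preserves $\omega$ preserves Poisson brackets.
\finprf

\noindent\textit{Remark 1.}
Only $L$ was differentiated in $t$. The proof therefore holds for bounded measurable fields and Lipschitz $L$, and branches are understood in this class, with the supremum norm. The class contains the Hamiltonian vector fields of the entries of $M$, which jump at the ends of $[0,t]$.

\medskip
\noindent\textit{Remark 2.}
For the standard defect with $\beta\ne0$, branches are supplied by the usual Darboux construction \cite{MS}. Let $\nu,\nu^*$ be the zeros of $\det L$, and suppose that $M(\tau,\nu)$ has distinct eigenvalues. Let $u(t)$ be a Floquet solution of $u_t=V(\nu)u$ for which $|u_1|^2-\eps|u_2|^2$ never vanishes; this is automatic if $\eps=-1$. Let $X$ have eigenvectors $u$ and $(\eps u_2^*,u_1^*)^T$, with eigenvalues $\nu$ and $\nu^*$. Both vectors solve $v_t=Rv$, so $X_t=[R,X]$ and $\tV=LQ+R$ solves \eqref{division}. The matrix $X$ is periodic and depends smoothly on $(q,p)$. The inverse map is the same construction, with the adjugate of $L$ as defect matrix.

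\subsection{Liouville integrability: monodromy matrix and charges}

We prove (ii) and (iii). Corollary \ref{cor} applies on each side of the defect, and by (i) the brackets of the two sides agree. The two members of \eqref{MM} solve $\Psi_t=\tV\Psi$ and equal $1$ at $t=0$, so they coincide. This gives (ii).

Putting $t=\tau$ in \eqref{MM} gives $\widetilde\cT=\cT$, at first away from the zeros of $\det L$ and then everywhere by continuity. Next let $g,\Lambda$ solve \eqref{diag}, and factorise $\ell g=(1+\widetilde Y)e^D$. By \eqref{dc}, the pair $1+\widetilde Y$, $\Lambda+D_t$ solves \eqref{diag} for $\tV$. Uniqueness gives $\widetilde\Lambda=\Lambda+D_t$, and $D$ is periodic, so $\widetilde K_n=K_n$. Together with Corollary \ref{cor}, this gives (iii) and completes the proof of Theorem \ref{thm}.
\finprf

\subsection{The defect Lagrangian as generating functional}

The theorem needs no generating functional, but \eqref{jump} produces one. For the standard defect \eqref{standard}, the $(1,2)$ entries of \eqref{dc} at orders $\lda^1$ and $\lda^0$ are the familiar conditions \cite{VC}
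\begin{equation}\label{scalar}
\tp-p=i\alpha a+\Omega(\tq+q)\,,\qquad
a_t=-\alpha(\tp-p)+i\Omega(\tp+p)-i\eps a(|\tq|^2+|q|^2)\,.
\end{equation}
The $(2,1)$ entries are their conjugates, and the other equations at positive orders are identities. If $\Omega\neq0$, the off-diagonal entries of $X$ are local coordinates on $\cO$, so the diagonal part of $X_t=[R,X]$ follows as well. In that case \eqref{dc} is equivalent to \eqref{scalar}, which determines $p$ and $\tp$ from freely chosen $q$ and $\tq$.

\begin{proposition}
Where $a$ and $\Omega$ do not vanish, the standard defect is given by $\Pi^j=\delta S/\delta\phi_j$ and $\widetilde\Pi^j=-\delta S/\delta\widetilde\phi_j$, with
\[
S=\int_0^\tau\Big(-\frac{i\eps\Omega}{2}\,\partial_t\ln\frac{a}{a^*}-\frac{\eps\Omega^3}{3}+\Omega\big(|\tq|^2+|q|^2+\eps\alpha^2\big)+i\alpha(\tq q^*-q\tq^{\,*})\Big)dt\,.
\]
\end{proposition}

\prf
We must show that the right side of \eqref{jump} integrates to $\delta S$. Use $\Omega$ and $\chi=\arg a$ as coordinates for $X$. Since $\partial_\chi X=[\frac i2\sigma_3,X]$, we have $\kappa(\partial_\chi X,\partial_\Omega X)=\frac i2\tr(\sigma_3\,\partial_\Omega X)=\frac12$. Hence
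\[
2\kappa(X_t,\delta X)=\delta(\Omega\chi_t)-\partial_t(\Omega\,\delta\chi)\,,
\]
which accounts for the first term of $S$.

It remains to evaluate $f=\varphi(\ell g)-\varphi(g)$, with $g=1+Y_1\lda^{-1}+Y_2\lda^{-2}$. The diagonal factor $e^D$ of $\ell g$ has the entry
\[
(\ell g)^{11}=1+\frac{\alpha+i\Omega}{2\lda}+\frac{\eps aq^*}{4\lda^2}-\frac{i\eps ap^*}{8\lda^3}\,,
\]
and $(\ell g)^{22}$ has the conjugate coefficients. Taking the coefficient of $\lda^{-3}$ in the logarithm,
\begin{align*}
f&={\rm Im}\Big[\frac\eps3(\alpha+i\Omega)^3-(\alpha+i\Omega)aq^*-iap^*\Big]+{\rm Re}\,(\tq\,\tp^{\,*}-qp^*)\\
&=\eps\Big(\alpha^2\Omega-\frac{\Omega^3}{3}\Big)+{\rm Re}\big[(i\alpha-\Omega)aq^*+(\tp-p)\tq^{\,*}\big]\,.
\end{align*}
The first equation of \eqref{scalar} turns this into the remaining terms of $S$.
\finprf

For $\eps=-1$ this is the functional that \cite{CK} takes from \cite{Z}. For both signs it agrees with the Lagrangian of a defect at rest in \cite{XZ}.

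\section{Concluding remarks}\label{end}

The $r$-matrix relation and the canonicity of the defect are two cases of the identity \eqref{main}, obtained with $\ell=\exp(sC/(\lda-\mu))$ and with $\ell=\lda^{-N}L$. The second case also explains the shape of the defect Lagrangian. Its kinetic term is the symplectic area enclosed by the loop $X(t)$ in the conjugacy class, which for the focusing equation is an area on the sphere $\Omega^2+|a|^2=\beta^2$. The square root and the logarithm come from the choice of coordinates on this sphere. This is why the proof of Theorem \ref{thm} is unaffected where $a$ or $\Omega$ vanishes.

The theorem applies to several defects by using it at each one in turn. It would be interesting to find the counterpart of \eqref{main} for the sine-Gordon defect of \cite{C15}, whose Lax matrix has two poles in the spectral parameter.

\end{document}
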